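\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\lra}{\longrightarrow}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{Main}{Main Theorem}
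\newtheorem*{Compl}{Complement}
\newtheorem*{Claim}{Claim}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem*{Rem*}{Remark}

\begin{document}

\title{The Last Wall for Decorated Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A decorated sheaf is a sheaf $\E$ with a non-zero homomorphism
$\phi\colon(\E^{\otimes a})^{\oplus b}\to\N$. Its semistability depends on a polynomial $\delta$.
Schmitt proved that, on a complex projective manifold, this dependence is governed by finitely many
critical values. We prove the same for pure sheaves on arbitrary projective schemes in arbitrary
characteristic, with one set of critical values serving all schemes and all fields. We also find the
optimal bound for the largest critical value, both in this generality and on every complex projective
manifold. It is $\Gamma\cdot(\mu_{\max}(\N)-a\mu(\E))$, where $\Gamma$ is a constant from the invariant
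theory of ${\rm SL}_r$, $r=\rk\E$. For fixed $a\ge3$, this constant has the exact order of growth
$r^2(a-1)^{2r}$. The same constant gives the optimal bound for the Harder--Narasimhan slopes of $\E$.
\end{abstract}

\section{Introduction}

Let $(X,\OO_X(1))$ be a polarized projective scheme over an algebraically closed field $k$, and let
$a$, $b$, $d$ be positive integers. By a \emph{pure sheaf} we mean a non-zero coherent sheaf of pure
dimension $d$. A \emph{decorated sheaf of type $(a,b;\N)$} is a pure sheaf $\E$ together with a non-zero
homomorphism
\[
\phi\colon(\E^{\otimes a})^{\oplus b}\lra\N .
\]
We study these objects in an arbitrary setting (A) and in the classical setting (C).
\begin{itemize}
\item[(A)] The field $k$ is arbitrary, $X$ is any closed subscheme of any $\PP^n_k$, $\OO_X(1)$ is the
hyperplane bundle, and $\N$ is any pure sheaf. Put $P_0:=\binom{x+d}{d}$.
\item[(C)] $X$ is a connected complex projective manifold of dimension $d$, $\OO_X(1)$ is ample, and
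$\N$ is a line bundle. Let $P_0$ be the Hilbert polynomial of $\OO_X$.
\end{itemize}
In both settings, rank and degree are read off the Hilbert polynomial,
\[
P(\F)=\rk(\F)\cdot P_0+\deg(\F)\cdot\frac{x^{d-1}}{(d-1)!}+\text{lower order terms},
\]
and $\mu(\F):=\deg(\F)/\rk(\F)$. In (C), these are the usual notions. In (A), the rank is the
multiplicity, and $\mu$ is Simpson's slope, normalized to vanish on the structure sheaf of a linear
subspace.

A \emph{weighted filtration} $(\E_\bullet,y)$ of $\E$ consists of a chain
$0=\E_0\subset\E_1\subset\dots\subset\E_s=\E$ with pure quotients $\F_i:=\E_i/\E_{i-1}$ and of real
numbers $y_1\ge\dots\ge y_s$ with $\sum\rk(\F_i)y_i=0$. For $I=(i_1,\dots,i_a)$, write
$y_I:=y_{i_1}+\dots+y_{i_a}$. Let $\Sigma(\E_\bullet)$ be the set of those $I$ for which $\phi$ induces a
non-zero map on $(\E_{i_1}\otimes\dots\otimes\E_{i_a})^{\oplus b}$. Suppressing the chain from the
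notation, we put
\[
M(y):=-\sum_{i=1}^s y_iP(\F_i),\qquad \mu_\phi(y):=\max\{\,y_I\mid I\in\Sigma(\E_\bullet)\,\}.
\]
A \emph{parameter} is a polynomial $\delta\in\Q[x]$ of degree at most $d-1$ with $\delta\succeq0$ in the
lexicographic order. We denote its coefficient of $x^{d-1}/(d-1)!$ by $\ol\delta$. One calls $(\E,\phi)$
\emph{$\delta$-(semi)stable} if
\[
M(y)+\delta\cdot\mu_\phi(y)\ (\succeq)\ 0
\]
for all weighted filtrations with rational $y\neq0$. As usual, stability requires the strict
inequality. This is the notion of \cite{GS,S1,S2}, whose weights are
$\alpha_i=(y_i-y_{i+1})/\rk\E$. For $\delta=0$, it is Gieseker (semi)stability of $\E$. One calls
$(\E,\phi)$ \emph{asymptotically (semi)stable} if, for all these filtrations, $\mu_\phi(y)\ge0$, and
$M(y)\,(\succeq)\,0$ whenever $\mu_\phi(y)=0$.

Schmitt \cite{S2} considered the setting (C) with $\N=\det(\E)^{\otimes c}\otimes\mathcal L$. He showed
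that, for a fixed Hilbert polynomial, finitely many critical values divide the parameters into chambers
on which (semi)stability is constant, and that the last chamber gives asymptotic (semi)stability. His
proof uses smoothness and characteristic zero, and it does not say where the last chamber begins. We remove the
two hypotheses and determine the best possible bound for the last critical value.

The bound involves the following constants. Let $r\ge2$, equip $\R^r$ with the standard scalar
product, and put $\one:=(1,\dots,1)$. For $I\in\{1,\dots,r\}^a$, set
\[
m_I:=e_{i_1}+\dots+e_{i_a},\qquad \omega_I:=m_I-\tfrac ar\one .
\]
Let $\Omega$ be the set of all $\omega_I$. For $\varnothing\ne S\subset\Omega$, let $\dist(S)$ be the
distance from the origin to the convex hull $\conv(S)$. For a non-zero $b$-tuple $w$ of $a$-linear forms
on $\C^r$ and a basis $f=(f_1,\dots,f_r)$, put $f_I:=(f_{i_1},\dots,f_{i_a})$ and
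\[
\Omega(w,f):=\{\,\omega_I\mid w(f_I)\ne0\,\},\qquad \iota(w):=\max_f\,\dist\bigl(\Omega(w,f)\bigr).
\]
Thus $\iota(w)$ is Kempf's measure for the instability of $w$ under ${\rm SL}_r(\C)$. We define
\[
\Gamma(a,b,r):=\max_{\iota(w)>0}\iota(w)^{-2}\quad\le\quad\Gamma(a,r):=\max_{\dist(S)>0}\dist(S)^{-2}.
\]
These are the inverse squares of the \emph{gap} and of the \emph{weight margin} of \cite{BFG,FR}.

\begin{Main}
Fix $a$, $b$, a number $\nu$, and a Hilbert polynomial $P$ of rank $r\ge2$ and slope $\mu$. Put
\[
D:=\max\{0,\nu-a\mu\},\qquad
\Gamma:=\Gamma(a,r)\ \text{ in {\rm(A)}},\qquad \Gamma:=\Gamma(a,b,r)\ \text{ in {\rm(C)}}.
\]
There are finitely many parameters
$0=\widehat\delta_0\prec\widehat\delta_1\prec\dots\prec\widehat\delta_m$, $m\ge0$, such that the following
holds for all decorated sheaves $(\E,\phi)$ of type $(a,b;\N)$ with $P(\E)=P$ and $\mu_{\max}(\N)\le\nu$.
We write $\widehat\delta_{m+1}:=\infty$.

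{\rm i)} For $\widehat\delta_i\prec\delta\prec\widehat\delta_{i+1}$, the $\delta$-(semi)stability of
$(\E,\phi)$ depends only on $i$. If $\vartheta$ is a finite end point of this interval, then
$\vartheta$-stability implies $\delta$-stability, and $\delta$-semistability implies
$\vartheta$-semistability.

{\rm ii)} In {\rm(A)}, the $\widehat\delta_i$ depend only on $a$, $P$, and $\nu$. They are independent of
$k$, $n$, $X$, and $b$.

{\rm iii)} The coefficient of $x^{d-1}/(d-1)!$ in $\widehat\delta_m$ is at most $\Gamma\cdot D$. For
$\delta\succ\widehat\delta_m$, $\delta$-(semi)stability is equivalent to asymptotic (semi)stability.

{\rm iv)} If $(\E,\phi)$ is $\delta$-semistable for some $\delta$, then the quotients $\G_j$ of the slope
Harder--Narasimhan filtration of $\E$ satisfy
\[
\sum_j\rk(\G_j)\bigl(\mu(\G_j)-\mu\bigr)^2\ \le\ \Gamma\cdot D^2 .
\]

{\rm v)} The bounds in {\rm iii)} and {\rm iv)} are optimal for all $a$, $b$, and $r$. More precisely,
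let $X=\PP^d_k$ over any $k$ in {\rm(A)}, or let $X$ be any polarized manifold in {\rm(C)}. Then there are
$P$ and $\nu$ with arbitrarily large $D$, and a decorated sheaf as above, which is semistable for exactly
one parameter $\delta$. This parameter has $\ol\delta=\Gamma\cdot D$, and equality holds in {\rm iv)}.
\end{Main}

\begin{Compl}
{\rm i)} $\Gamma(1,r)=r(r-1)$, and $\Gamma(1,b,r)=rj/(r-j)$ with $j:=\min\{b,r-1\}$.

{\rm ii)} $\Gamma(2,b,r)=\Gamma(2,r)=r(rr'-1)/4$, where $r'$ is the largest odd integer with $r'\le r$.

{\rm iii)} For $a\ge3$, $r\ge6$, and every $b$,
\[
r^2(a-1)^{2r-12}\ \le\ \Gamma(a,b,r)\ \le\ \Gamma(a,r)\ \le\ r^2(a-1)^{2r-4}.
\]
The upper bound holds for all $r\ge2$.
\end{Compl}

\begin{Rem*}
For $a\ge3$, we do not have a closed formula for the optimal constant $\Gamma$. The Complement
determines it up to a factor which depends only on $a$. For $a=b=d=1$ and $r=2$, the bound $2D$
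corresponds to the end of the range of parameters in Thaddeus's work \cite{Th}. The purity of $\N$ is
necessary for finiteness (Example \ref{ex:pure}).
\end{Rem*}

Projective moduli spaces of $\delta$-semistable decorated sheaves were constructed in \cite{S1,GS} and,
on singular varieties, by Langer \cite{La2}. Where they exist, Part i) arranges them in a finite diagram
\[
\widehat\M_0\longleftarrow\M_0\lra\widehat\M_1\longleftarrow\M_1\lra\cdots\lra\widehat\M_m\longleftarrow\M_m .
\]
Here, $\widehat\M_0$ is the moduli space of semistable sheaves, $\widehat\M_i$ belongs to
$\widehat\delta_i$, and $\M_i$ to the chamber following $\widehat\delta_i$. By Part ii), the same chambers
may be used while $X$ degenerates or is reduced modulo a prime.

Several related results have appeared since \cite{S2}. G\'omez, Langer, Schmitt, and Sols
\cite[Theorem 4.2.1]{GLSS} proved boundedness independently of $\delta$ for the decorations coming from
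principal bundles on smooth varieties in any characteristic. Mu\~noz Casta\~neda and Schmitt \cite{MS}
described the last chamber for sheaves of uniform rank on complex nodal curves, and obtained a threshold
for principal bundles which is uniform over the stable curves of a given genus. On smooth curves, large
parameters were studied for decorated swamps by Beck \cite{Be}, and for gauged maps by Gonz\'alez, Solis,
and Woodward \cite{GSW} and by Halpern-Leistner and Fernandez Herrero \cite{HH}. Franks and Reichenbach
\cite{FR} discovered that gap and weight margin are exponentially small for tensors and polynomials of
order at least three. The Complement finds the base of the exponential for tensor powers.

Our proof studies a filtration for which the semistability inequality is an equality, and perturbs its
weights by Harder--Narasimhan slopes. The use of these slopes as weights comes from \cite{GLSS}, and
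the objects on a wall are also used to prove finiteness in \cite[Section 6]{GSW}. The setting (A)
requires, in addition, a tensor product inequality for pure sheaves on arbitrary projective schemes
(Theorem \ref{thm:tensor}). Its proof adapts the method of Ramanan and Ramanathan \cite{RR}, which Balaji
and Parameswaran \cite{BP} had extended to Higgs bundles. We optimize only over flags which are defined
over the function field, so that the rationality problem for the instability flag in positive
characteristic does not arise.

\section*{Conventions}

Harder--Narasimhan filtrations always refer to the slope, and $\mu_{\max}(\F)$ is the largest slope of a
non-zero subsheaf of $\F$. Given a chain $\E_\bullet$ with pure quotients $\F_1,\dots,\F_s$, we view
$v\in\R^s$ as a vector in $\R^{\rk\E}$ by repeating $v_i$ exactly $\rk\F_i$ times. Thus
$\langle v,v'\rangle=\sum\rk(\F_i)v_iv_i'$. The \emph{slope vector} of the chain is
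$\xi:=(\mu(\F_i)-\mu(\E))_i$. It is orthogonal to $\one$. The coefficient of $x^{d-1}/(d-1)!$ in $M(y)$ is
\begin{equation}\label{eq:L}
L(y):=-\sum_i y_i\deg\F_i=-\langle\xi,y\rangle
=\sum_{i<s}(y_i-y_{i+1})\bigl(\mu(\E)\rk\E_i-\deg\E_i\bigr).
\end{equation}
Refining the chain and repeating the weights accordingly changes none of $M$, $L$, and $\mu_\phi$. We
identify weighted filtrations which are related in this way. The \emph{HN refinement} of a chain is
obtained by inserting the Harder--Narasimhan filtrations of all its quotients.

\section{Preliminaries}

\subsection{Geometric Invariant Theory}

\paragraph{The Instability Flag. ---}
If $\beta$ is the point of $\conv(S)$ nearest to the origin, then $\beta$ is rational and
$\langle\beta,\omega\rangle\ge\|\beta\|^2$ for all $\omega\in S$. A basis $f$ and a vector $y\perp\one$
define a weighted flag, whose step of weight at least $t$ is spanned by the $f_i$ with $y_i\ge t$. The number
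\[
\mu(f,y;w):=\max\{\,y_I\mid w(f_I)\ne0\,\}=\max\{\,\langle y,\omega\rangle\mid\omega\in\Omega(w,f)\,\}
\]
depends only on $w$ and this weighted flag. If $\iota(w)>0$, then $-\iota(w)$ is its minimum over the
weighted flags with $\|y\|=1$. These notions make sense over any algebraically closed field.

\begin{Thm}[Kempf {\cite[Theorems 2.2 and 4.2]{Ke}}]\label{thm:kempf}
Let $V$ be a finite dimensional vector space over a field $K$ of characteristic zero, and $w$ a tuple of
$a$-linear forms on $V$ with $\iota(w)>0$ over $\ol K$. Then the above minimum is attained at a unique
weighted flag in $V\otimes\ol K$, and this flag is defined over $K$.
\end{Thm}

By uniqueness, every automorphism which maps $w$ to a multiple of itself preserves this flag.

\paragraph{Elementary Filtrations. ---}
The next lemma is Schmitt's reduction to finitely many weights \cite[Section 3.1]{S1}.

\begin{Lem}\label{lem:elem}
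There is a finite set $\mathcal Y\subset\Z^r\setminus\{0\}$, depending only on $a$ and $r$, with the
following property. For every weighted filtration $(\E_\bullet,y)$ of a decorated sheaf of rank $r$ with
rational $y\ne0$, there are weighted filtrations $(\E_\bullet,y^l)$ with $y^l\in\mathcal Y$ and numbers
$c_l\in\Q_{>0}$, such that $y=\sum c_ly^l$ and $\mu_\phi(y)=\sum c_l\mu_\phi(y^l)$.
\end{Lem}

\begin{proof}
The hyperplanes $y_I=y_{I'}$, $m_I\ne m_{I'}$, include the hyperplanes $y_i=y_j$. They therefore cut
$\one^\perp$ into pointed rational cones. Let $\mathcal Y$ consist of the primitive generators of their
edges, and let the $y^l$ generate the smallest cone containing $y$. Every inequality $y_i\ge y_j$ or
$y_I\ge y_{I'}$ which holds for $y$ holds for the $y^l$, too. This gives both assertions.
\end{proof}

We call a weighted filtration \emph{elementary} if $y\in\mathcal Y$. By the lemma, it suffices to test
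$\delta$-(semi)stability with elementary filtrations. Define
\[
J=J(\E,\phi):=\{\,t\in\R_{\ge0}\mid L(y)+t\mu_\phi(y)\ge0\ \text{for all weighted filtrations}\,\}.
\]
By continuity, rational weights suffice here. So $\ol\delta\in J$ if $(\E,\phi)$ is $\delta$-semistable. We
say that a weighted filtration is \emph{tight at $t$} if $t\in J$ and $L(y)+t\mu_\phi(y)=0$.

\begin{Lem}\label{lem:J}
The set $J$ is defined by the inequalities of finitely many elementary filtrations. In particular, it is
a closed interval, possibly empty. If $J\neq\varnothing$, $t'\in\R_{\ge0}\setminus J$, and $t$ is the point
of $J$ nearest to $t'$, then some elementary filtration is tight at $t$ and has $L(y)+t'\mu_\phi(y)<0$.
\end{Lem}

\begin{proof}
On elementary filtrations, $\mu_\phi$ takes finitely many values. The function $L$ takes integer values,
and these are bounded from below by \eqref{eq:L}. For each value of $\mu_\phi$, keep one filtration with
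minimal $L$. This proves the first assertion. One of these finitely many inequalities fails at points
between $t$ and $t'$ which are arbitrarily close to $t$. It is an equality at $t$ and fails at $t'$.
\end{proof}

\subsection{Sheaves on Projective Space}

We use two known theorems. Let $Z$ be either a polarized complex projective manifold or $\PP^d_k$.

\begin{Thm}\label{thm:T}
A tensor product of slope semistable torsion free sheaves on $Z$ is, modulo torsion, slope semistable.
\end{Thm}

In characteristic zero, see \cite[Theorem 3.1.4]{HL}. In positive characteristic, slope semistable
sheaves on $\PP^d_k$ are strongly semistable \cite{MR}, and strong semistability is preserved by tensor
products \cite{RR}. See also \cite[Sections 2 and 6]{La1}.

\begin{Thm}[Maruyama, Langer]\label{thm:B}
Given $P$ and a constant $C$, there is an $m_0$ such that all torsion free sheaves $\G$ on $Z$ with
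$P(\G)=P$ and $\mu_{\max}(\G)\le C$ are $m_0$-regular. For $Z=\PP^d_k$, the number $m_0$ may be chosen
independently of $k$.
\end{Thm}

See \cite[Theorem 3.3.7]{HL}, and \cite[Theorem 4.4]{La1} applied to $\PP^d_\Z\to{\rm Spec}\,\Z$.

\paragraph{Linear Projections. ---}
In (A), any finite collection of pure sheaves lives on a $d$-dimensional closed subscheme
$Y\subset\PP^n_k$. A general linear projection gives a finite morphism $\pi\colon Y\to\PP^d_k$ with
$\pi^*\OO(1)=\OO_Y(1)$. The functor $\pi_*$ is exact and takes pure sheaves to torsion free sheaves. It
preserves Hilbert polynomials, hence ranks and degrees. The following estimate is standard
(compare \cite{Ni,Si}).

\begin{Lem}\label{lem:proj}
For a pure sheaf $\F$ on $Y$, one has $\mu_{\max}(\pi_*\F)\le\mu_{\max}(\F)+\rk\F-1$.
\end{Lem}

\begin{proof}
We may assume that $\F$ is slope semistable. Suppose that two consecutive Harder--Narasimhan slopes of
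$\pi_*\F$ differ by more than $1$, and let $\G$ be the step of the filtration between them. Then all
maps $\G\to(\pi_*\F/\G)(1)$ vanish, in particular those given by the homogeneous coordinates of $\PP^n_k$.
So $\G$ is a $\pi_*\OO_Y$-submodule, and it destabilizes $\F$. Hence consecutive slopes differ by at most
$1$, and the estimate follows.
\end{proof}

\section{The Proof of the Main Theorem}

In Steps 1--4, $(\E,\phi)$ denotes a decorated sheaf as in the Main Theorem.

\subsection{Step 1}

We begin with the tensor product inequality.

\begin{Thm}\label{thm:tensor}
In either setting, let $\F_1,\dots,\F_a$ be slope semistable pure sheaves and $\QQ$ a pure quotient of
$\F_1\otimes_{\OO_X}\dots\otimes_{\OO_X}\F_a$. Then
\[
\mu(\F_1)+\dots+\mu(\F_a)\le\mu(\QQ).
\]
\end{Thm}

\begin{proof}
In (C), this follows from Theorem \ref{thm:T}. In (A), choose $\pi\colon Y\to\PP^d_k$ as above, and put
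$\G_j:=\pi_*\F_j$, $\G_0:=\pi_*\QQ$, and $\rho:=\rk\QQ$. There is a surjection
$\G_1\otimes\dots\otimes\G_a\to\G_0$ of sheaves on $\PP^d_k$. Let $K$ be the function field of $\PP^d_k$,
and let $V_j$ and $A$ be the generic fibres of $\G_j$ and $\pi_*\OO_Y$. Then $A$ is a finite dimensional
commutative $K$-algebra, and we have an $A$-multilinear map
\[
\psi\colon V_1\times\dots\times V_a\lra V_0
\]
whose image spans $V_0$.

Let $\mathfrak F$ be the set of tuples $y=(y^1,\dots,y^a)$ of weighted filtrations of the
$\OO_{\PP^d}$-modules $\G_1,\dots,\G_a$. Equivalently, $y^j$ is a decreasing filtration
$(V_j^{\ge t})_{t\in\R}$ by $K$-subspaces whose weights add up to zero. Such a tuple induces a filtration
of $V_0$, in which $V_0^{\ge t}$ is spanned by the $\psi(V_1^{\ge t_1},\dots,V_a^{\ge t_a})$ with
$\sum t_j\ge t$. Let $h(y)$ be the mean of its $\rho$ weights, and set
\[
\Phi(y):=\frac12\sum_{j=1}^a\|y^j\|^2+h(y).
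\]

\begin{Claim}
The function $\Phi$ has a unique minimizer $v\in\mathfrak F$, and $L(v^j)\ge0$ for $j=1,\dots,a$.
\end{Claim}

Fix a basis $f^j$ of each $V_j$. The tuples which are split by these bases form a Euclidean space. Write
$f_I:=(f^1_{i_1},\dots,f^a_{i_a})$ and $y_I:=y^1_{i_1}+\dots+y^a_{i_a}$. The space $V_0^{\ge t}$ is spanned
by the $\psi(f_I)$ with $y_I\ge t$. Therefore,
\[
h(y)=\frac1\rho\,\max_B\sum_{I\in B}y_I,
\]
where $B$ runs through the sets for which $(\psi(f_I))_{I\in B}$ is a basis of $V_0$. So $\Phi$ is strictly
convex on this Euclidean space and tends to infinity at infinity. Only finitely many functions arise
as the bases vary, whence $\Phi$ attains its minimum on $\mathfrak F$. Any two filtrations of a vector
space are split by a common basis, whence the minimizer $v$ is unique.

Let a unit $u\in A$ act on one of the spaces $V_1,\dots,V_a$. This changes the induced filtration of $V_0$
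by the automorphism $u$, so it preserves $\Phi$ and fixes $v$. As $K$ is infinite, $A$ is spanned by its
units. Thus the steps of $v^j$, taken with strictly decreasing weights, are $A$-submodules. The
corresponding saturated subsheaves of $\G_j$ are direct images of subsheaves of $\F_j$. Now \eqref{eq:L} and
the semistability of $\F_j$ give $L(v^j)\ge0$. This proves the claim.

Pass to the HN refinement $\G_{j,\bullet}$ on $\PP^d_k$ of this chain, and let $\xi^j$ be its slope vector.
For small $\eps\ge0$, we have $v+\eps\xi\in\mathfrak F$. Enumerate the index tuples of the refined chains as
$I_1,I_2,\dots$, so that the pairs $(v_I,\xi_I)$ are lexicographically non-increasing. Lowering an entry of
$I$ strictly increases this pair, and so leads to an earlier tuple. Let $\mathcal K_l\subset\G_0$ be the sum
of the images of the sheaves $\G_{1,i_1}\otimes\dots\otimes\G_{a,i_a}$ for $I=I_1,\dots,I_l$. Let $\rho_l$
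be the rank of $\mathcal K_l/\mathcal K_{l-1}$. This sheaf is a quotient of
$\bigotimes_j\G_{j,i_j}/\G_{j,i_j-1}$ for $I=I_l$. Torsion sheaves have non-negative degree, so Theorem
\ref{thm:T} gives
\[
\deg(\mathcal K_l/\mathcal K_{l-1})\ge\rho_l\Bigl(\xi_{I_l}+\sum_j\mu(\F_j)\Bigr).
\]
For small $\eps\ge0$, the numbers $v_{I_l}+\eps\xi_{I_l}$ are non-increasing in $l$, so that
$h(v+\eps\xi)=\rho^{-1}\sum_l\rho_l(v_{I_l}+\eps\xi_{I_l})$. The right derivative of $\Phi(v+\eps\xi)$ at
$\eps=0$ is non-negative. Using $\langle v^j,\xi^j\rangle=-L(v^j)\le0$, we conclude
\[
0\le\sum_j\langle v^j,\xi^j\rangle+\frac1\rho\sum_l\rho_l\,\xi_{I_l}\le\mu(\QQ)-\sum_j\mu(\F_j).\qedhere
\]
\end{proof}

\begin{Cor}\label{cor:move}
Let $\E_\bullet$ be a chain in $\E$ with slope semistable quotients $\F_i$ and slope vector $\xi$. If
$\eps>0$ and both $(\E_\bullet,z)$ and $(\E_\bullet,z+\eps\xi)$ are weighted filtrations, then
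\[
\mu_\phi(z+\eps\xi)\le\mu_\phi(z)+\eps D .
\]
\end{Cor}

\begin{proof}
The weights are non-increasing, so the maximum defining the left hand side is attained at a tuple $I$
which is minimal in $\Sigma(\E_\bullet)$ for the componentwise order. By minimality and right exactness of
the tensor product, a component of $\phi$ induces a non-zero map
$\F_{i_1}\otimes\dots\otimes\F_{i_a}\to\N$. Its image is pure of slope at most $\nu$. Theorem
\ref{thm:tensor} yields $\xi_I\le\nu-a\mu\le D$, and we have $z_I\le\mu_\phi(z)$.
\end{proof}

\subsection{Step 2}

We now prove two estimates for tight filtrations.

\begin{Prop}\label{prop:slopes}
Let $(\E_\bullet,y)$ with $y_1>\dots>y_s$ be tight at $t$. The case $s=1$, $y=0$ is allowed. Then the slope
vector $\xi$ of the HN refinement of $\E_\bullet$ satisfies $\|\xi\|^2\le tD$.
\end{Prop}

\begin{proof}
For small $\eps>0$, the vector $y+\eps\xi$ is non-increasing. By \eqref{eq:L}, Corollary \ref{cor:move}, and
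tightness,
\[
0\le L(y+\eps\xi)+t\mu_\phi(y+\eps\xi)\le\eps\bigl(-\|\xi\|^2+tD\bigr).\qedhere
\]
\end{proof}

\begin{Thm}\label{thm:wall}
If an elementary filtration $(\E_\bullet,y)$ with $\mu_\phi(y)\ne0$ is tight at $t$, then $t\le\Gamma D$.
\end{Thm}

\begin{proof}
We may assume $y_1>\dots>y_s$. A \emph{direction} will be a refinement $\G_\bullet$ of $\E_\bullet$ together
with a real vector $v\perp\one$, indexed by the quotients of $\G_\bullet$, which is non-increasing within
each block $\E_i/\E_{i-1}$. For small $\eta>0$, the pair $(\G_\bullet,y+\eta v)$ is then a weighted
filtration, and
\begin{equation}\label{eq:dir}
\mu_\phi(y+\eta v)=\mu_\phi(y)+\eta\mu'(v),\qquad
\mu'(v):=\max\{\,v_I\mid I\in\Sigma(\G_\bullet),\ y_I=\mu_\phi(y)\,\}.
\end{equation}
In particular, $\mu'(v)$ is not affected by refining $\G_\bullet$. There are only finitely many
possibilities for the ranks in $\G_\bullet$ and for $\Sigma(\G_\bullet)$. So $-\mu'$ attains a maximum
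$\kappa$ on the directions of norm one.

\begin{Claim}
One has $\kappa\ge\Gamma^{-1/2}$.
\end{Claim}

In (A), put $S:=\{\omega\in\Omega\mid\langle y,\omega\rangle=\mu_\phi(y)\}$. This set is non-empty and lies
in an affine hyperplane which misses the origin. So the point $\beta$ of $\conv(S)$ nearest to the origin
has $\|\beta\|\ge\Gamma(a,r)^{-1/2}$. The permutations of coordinates which fix $y$ preserve $S$, and hence
fix $\beta$. Thus $\beta$ is constant on the blocks, and $(\E_\bullet,-\beta)$ is a direction. It satisfies
\[
\mu'(-\beta)\le\max_{\omega\in S}\langle-\beta,\omega\rangle\le-\|\beta\|^2,
\]
so that $\kappa\ge\|\beta\|$.

In (C), let $K:=\C(X)$, and split the generic fibre of $\E_\bullet$ as $V=U_1\oplus\dots\oplus U_s$. After a
generic trivialization of $\N$, the map $\phi$ gives a $b$-tuple $w$ of $a$-linear forms on $V$. Define
$w_0$ to be $w$ on $U_{i_1}\times\dots\times U_{i_a}$ if $y_I=\mu_\phi(y)$, and to be zero on the other
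such products. Then $w_0\ne0$. The one parameter subgroup with weight $y_i$ on $U_i$ multiplies $w_0$ by a
non-trivial character, so $\iota(w_0)>0$. The fields $\ol K$ and $\C$ are abstractly isomorphic, whence
$\iota(w_0)\ge\Gamma(a,b,r)^{-1/2}$. The flag of Theorem \ref{thm:kempf} for $w_0$ is defined over $K$ and is
preserved by the one parameter subgroup. Hence there are a $K$-basis $f$, composed of bases of the $U_i$,
and a unit vector $v\perp\one$ with $\mu(f,v;w_0)=-\iota(w_0)$. Order $f$ by blocks, and within each block
by non-increasing $v$. Let $\G_j\subset\E$ be the saturated subsheaf whose generic fibre is spanned by
$f_1,\dots,f_j$. Then $(\G_\bullet,v)$ is a direction, and $\mu_\phi(y+\eta v)=\mu(f,y+\eta v;w)$ for small
$\eta>0$. Comparing with \eqref{eq:dir}, we get $\mu'(v)=\mu(f,v;w_0)=-\iota(w_0)$. The claim follows.

Now choose a direction $(\G_\bullet,v)$ with $\|v\|=1$ and $\mu'(v)=-\kappa$. First coarsen $\G_\bullet$ until
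$v$ is strictly decreasing within each block. Then pass to the HN refinement, with slope vector $\xi$. For
small $\eps>0$, the vector $v+\eps\xi$ is again a direction. Corollary \ref{cor:move}, applied to
$y+\eta v$ and $y+\eta v+\eta\eps\xi$, and the definition of $\kappa$ show
\[
-\kappa\,\|v+\eps\xi\|\le\mu'(v+\eps\xi)\le-\kappa+\eps D .
\]
The terms of first order in $\eps$ give $-\kappa\langle v,\xi\rangle\le D$. On the other hand, $y$ is tight
at $t$, so that
\[
0\le L(y+\eta v)+t\mu_\phi(y+\eta v)=\eta\bigl(-\langle v,\xi\rangle-t\kappa\bigr).
\]
Together, these inequalities give $t\kappa^2\le D$. By the claim, $t\le\Gamma D$.
\end{proof}

\subsection{Step 3}

\begin{Prop}\label{prop:large}
{\rm i)} If $J\ne\varnothing$, then $J$ meets $[0,\Gamma D]$. If $J$ contains a number greater than
$\Gamma D$, then it contains $[\Gamma D,\infty)$.

{\rm ii)} If $\ol\delta>\Gamma D$, then $(\E,\phi)$ is $\delta$-(semi)stable if and only if it is
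asymptotically (semi)stable.
\end{Prop}

\begin{proof}
i) Let $t$ be an end point of $J$ with $0<t<\infty$. By Lemma \ref{lem:J}, an elementary filtration with
$\mu_\phi(y)\ne0$ is tight at $t$. So $t\le\Gamma D$ by Theorem \ref{thm:wall}.

ii) Let $(\E,\phi)$ be $\delta$-(semi)stable. By i), $J$ is unbounded, so that $\mu_\phi(y)\ge0$ for all
weighted filtrations. The condition for $\mu_\phi(y)=0$ is part of $\delta$-(semi)stability.

Conversely, let $(\E,\phi)$ be asymptotically (semi)stable. Each of the finitely many inequalities which
define $J$ holds for large $t$. By i), $\Gamma D\in J$. If $\mu_\phi(y)>0$, we infer
\[
L(y)+\ol\delta\mu_\phi(y)>L(y)+\Gamma D\,\mu_\phi(y)\ge0 .
\]
If $\mu_\phi(y)=0$, the required inequality holds by assumption.
\end{proof}

Part iv) of the Main Theorem follows. Indeed, the trivial filtration is tight at any
$t\in J\cap[0,\Gamma D]$, and Proposition \ref{prop:slopes} gives $\|\xi\|^2\le\Gamma D^2$.

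\subsection{Step 4}

Call an elementary filtration of $(\E,\phi)$ \emph{critical} if it is tight at some $t\le\Gamma D$.

\begin{Lem}\label{lem:test}
Suppose $J\ne\varnothing$, and let $\delta$ be any parameter. Then $(\E,\phi)$ is $\delta$-(semi)stable if
and only if $M(y)+\delta\mu_\phi(y)\,(\succeq)\,0$ for all critical filtrations.
\end{Lem}

\begin{proof}
Assume these inequalities. If $\ol\delta\notin J$, then Lemma \ref{lem:J} gives an elementary filtration
which is tight at some $t$ and has $L(y)+\ol\delta\mu_\phi(y)<0$. It has $\mu_\phi(y)\ne0$, so it is critical
by Theorem \ref{thm:wall}. This contradiction shows $\ol\delta\in J$.

An elementary filtration which is not tight at $\ol\delta$ therefore has $M(y)+\delta\mu_\phi(y)\succ0$. It
remains to see that one which is tight at $\ol\delta$ is critical. This is clear for $\ol\delta\le\Gamma D$.
For $\ol\delta>\Gamma D$, Theorem \ref{thm:wall} forces $\mu_\phi(y)=0$, hence $L(y)=0$. Since
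$\Gamma D\in J$ by Proposition \ref{prop:large}, the filtration is tight at $\Gamma D$.
\end{proof}

\begin{Lem}\label{lem:finite}
The pairs $(M(y),\mu_\phi(y))$ which come from critical filtrations of decorated sheaves as in the Main
Theorem form a finite set. In {\rm(A)}, this remains true when $k$, $n$, $X$, and $b$ vary.
\end{Lem}

\begin{proof}
Let $(\E_\bullet,y)$ be critical, with strictly decreasing weights, and put $\G:=\bigoplus_i\F_i$. Then
$P(\G)=P$, and Proposition \ref{prop:slopes} gives $\mu_{\max}(\G)\le\mu+\sqrt\Gamma D$. In (C), we apply
Theorem \ref{thm:B} to $\G$. In (A), we apply it to $\pi_*\G$, using Lemma \ref{lem:proj}; the resulting
$m_0$ then depends only on $a$, $P$, and $\nu$. Direct summands of $m_0$-regular sheaves are
$m_0$-regular. Hence
\[
P(\F_i)(l)=h^0(\F_i(l))\in\{0,1,\dots,P(l)\}\qquad\text{for } l=m_0,\dots,m_0+d .
\]
This leaves finitely many possibilities for $P(\F_i)$. As $\mathcal Y$ is finite, the lemma follows.
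\end{proof}

Let $\widehat\delta_1\prec\dots\prec\widehat\delta_m$ be the positive polynomials of the form
$-M(y)/\mu_\phi(y)$, where $(M(y),\mu_\phi(y))$ is in this finite set and $\mu_\phi(y)\ne0$. Then Part ii) of
the Main Theorem holds. For a critical filtration, the sign of $M(y)+\delta\mu_\phi(y)$ is constant for
$\widehat\delta_i\prec\delta\prec\widehat\delta_{i+1}$. At a finite end point, the expression has the same
sign or vanishes. Lemma \ref{lem:test} now gives Part i), since an object with $J=\varnothing$ is never
semistable. If $y$ is tight at $t\le\Gamma D$, then the coefficient of $x^{d-1}/(d-1)!$ in
$-M(y)/\mu_\phi(y)$ is $t$. With Part i) and Proposition \ref{prop:large}, this proves Part iii).

\subsection{Step 5}

It remains to prove Part v). Let $X$ be as specified there, and let $K$ be its function field.

\begin{Lem}\label{lem:model}
There are a rational vector $\beta\perp\one$ with $\beta_1\ge\dots\ge\beta_r$ and $\|\beta\|^2=1/\Gamma$, and
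a tuple $w_0$ of $a$-linear forms on $k^r$, of length $b$ in {\rm(C)}, with the following properties.
\begin{enumerate}
\item[\rm 1.] If $w_0(e_I)\ne0$, then $\beta_I=\|\beta\|^2$.
\item[\rm 2.] $\beta\in\conv\Omega(w_0,f)$ for every basis $f$ of $K^r$ with
$f_j\in e_j+\sum_{i<j}Ke_i$.
\end{enumerate}
\end{Lem}

\begin{proof}
In (A), choose $S$ with $\dist(S)^{-2}=\Gamma$, and let $\beta$ be the point of $\conv(S)$ nearest to the
origin. After a permutation, $\beta$ is non-increasing. It lies in the convex hull of those $\omega_I\in S$
which have $\beta_I=\|\beta\|^2$. Let $w_0$ be the tuple of the corresponding forms
$e_{i_1}^*\otimes\dots\otimes e_{i_a}^*$. The form with index $I$ has the value $1$ on $f_I$, which gives 2.

In (C), choose $w$ with $\iota(w)^{-2}=\Gamma$. We may assume that $\iota(w)$ is attained in the standard
basis, and that the point $\beta$ of $\conv\Omega(w,e)$ nearest to the origin is non-increasing. Put
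$w_0(e_I):=w(e_I)$ if $\beta_I=\|\beta\|^2$, and $w_0(e_I):=0$ otherwise.

Call a basis $f'$ \emph{graded} if each $f'_j$ lies in the span of the $e_i$ with $\beta_i=\beta_j$. For a
graded complex basis, $\Omega(w,f')$ lies in the half space $\langle\beta,\cdot\rangle\ge\|\beta\|^2$, and
its part on the boundary is $\Omega(w_0,f')$. By the definition of $\iota(w)$, its convex hull contains a
point of norm at most $\|\beta\|$. The only such point of the half space is $\beta$. So
$\beta\in\conv\Omega(w_0,f')$. The same holds for a graded $K$-basis, by evaluation at a general point of
$X$. Finally, a basis $f$ as in 2.\ arises from a graded basis $f'$ by adding to each $f'_j$ a combination
of the $e_i$ with $\beta_i>\beta_j$. By 1., $w_0(f_I)=w_0(f'_I)$ whenever $\beta_I=\|\beta\|^2$. Hence
$\Omega(w_0,f')\subset\Omega(w_0,f)$.
\end{proof}

Let $\HH=\OO_X(h)$ be very ample, and let $l$ be any positive integer for which all $l_i:=l\beta_i$ are
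integers. We first modify the line bundles $\HH^{l_i}$ so that their Hilbert polynomials depend linearly on
$l_i$. Let $\Delta$ be the operator $Q(x)\mapsto Q(x)-Q(x-h)$ on polynomials of degree at most $d$. Then
$\Delta^{d+1}=0$ and $P(\HH^{l_i})=(1-\Delta)^{-l_i}P(\OO_X)$. Since
$(1+l_i\Delta)(1-\Delta)^{l_i}\in1+\Delta^2\Z[\Delta]$, there are integers $c_{ij}$ with
\[
(1+l_i\Delta)(1-\Delta)^{l_i}=\prod_{j=2}^d(1-\Delta^j)^{c_{ij}} .
\]
Choose an integer $c$ with $c+c_{ij}\ge0$ for all $i$ and $j$. If $\F$ is torsion free and $W$ is the
intersection of $j$ general members of $|\HH|$, then the kernel of $\F\to\F|_W$ has the Hilbert polynomial
$(1-\Delta^j)P(\F)$. Starting from $\HH^{l_i}$, perform this operation $c+c_{ij}$ times for each
$j=2,\dots,d$. We obtain subsheaves $\B_i\subset\HH^{l_i}$ of rank one and degree $l_i\deg\HH$ with
\[
P(\B_i)=Q+\beta_i\delta,\qquad\text{where}\quad Q:=\prod_{j=2}^d(1-\Delta^j)^c\,P(\OO_X),\quad
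\delta:=l\,\Delta Q .
\]

Put $\E:=\B_1\oplus\dots\oplus\B_r$. By Property 1., $l/\Gamma$ is an integer, and each member of $w_0$
defines a map $\E^{\otimes a}\to\HH^{l/\Gamma}$. In (C), these maps form a decoration $\phi$ with
$\N=\HH^{l/\Gamma}$. In (A), we let $\N$ be a direct sum of copies of $\HH^{l/\Gamma}$, one for each member
of $w_0$, and let $\phi$ vanish on all but the first summand of $(\E^{\otimes a})^{\oplus b}$. With
$\nu:=\mu_{\max}(\N)$, we find
\[
\mu=0,\qquad D=\frac{l\deg\HH}\Gamma,\qquad\ol\delta=l\deg\HH=\Gamma D,\qquad
\sum_i\mu(\B_i)^2=\Gamma D^2 .
\]

We check that $(\E,\phi)$ is $\delta$-semistable. Let $(\E_\bullet,y)$ be a weighted filtration, refined so
that all quotients have rank one. By Gaussian elimination, there is a basis $f$ as in Property 2.\ such
that the generic fibre of each $\E_i$ is spanned by a subset $\{f_j\mid j\in T_i\}$. Let $z_j$ be the weight
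of $f_j$, so that $z$ is a permutation of $y$. Intersect $\E_i$ with the sheaves
$\B_1\oplus\dots\oplus\B_j$. The $j$th quotient of the resulting filtration embeds into $\B_j$ and vanishes
for $j\notin T_i$. Hence $P(\E_i)\preceq\sum_{j\in T_i}P(\B_j)$, with equality for $i=r$. Summation by parts
gives
\[
-M(y)\preceq\sum_jz_jP(\B_j)=\langle z,\beta\rangle\,\delta .
\]
By Property 2., $\mu_\phi(y)=\mu(f,z;w_0)\ge\langle z,\beta\rangle$. So $M(y)+\delta\mu_\phi(y)\succeq0$.

Finally, consider the two split filtrations which give $\B_i$ the weights $\beta_i$ and $-\beta_i$,
respectively. For a parameter $\delta'$, they yield $M+\delta'\mu_\phi=\pm\|\beta\|^2(\delta'-\delta)$. Thus
$(\E,\phi)$ is not $\delta'$-semistable for $\delta'\ne\delta$. This completes the proof of the Main
Theorem.\qed

\begin{Rem}
The above sheaf $\E$ has trivial determinant. So the bounds are optimal for Schmitt's decorations of type
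$(a,b,c;\mathcal L)$ as well, for every $c$.
\end{Rem}

\begin{Rem}\label{rem:integral}
On an integral scheme $X\subset\PP^n_k$ of dimension $d$, one may prefer the usual rank and degree, that is,
$P_0=P(\OO_X)$. Let $-c_X$ be the degree of $\OO_X$ in the sense of (A). For a curve of arithmetic genus
$g$, one has $c_X=g-1+\deg X$. The usual slope is $\deg X$ times the slope of (A), plus $c_X$. So Theorem
\ref{thm:tensor} becomes $\sum\mu(\F_j)\le\mu(\QQ)+(a-1)c_X$. Steps 2--4 then prove Parts i), iii), and iv)
in every characteristic, with the usual rank $r$, with $\Gamma=\Gamma(a,r)$, and with
$D=\max\{0,\nu-a\mu+(a-1)c_X\}$.
\end{Rem}

\begin{Ex}
With the usual slope, some correction term is necessary in characteristic $p>0$. Let $X$ be a smooth curve
of genus $2p+1$, and $\F$ the direct image of $\OO_X$ under the Frobenius morphism. This bundle is stable
\cite[Proposition 1.2]{LP} of rank $p$ and slope $2p-2$. Choose a line bundle $\N$ with
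$\N^p\cong\omega_X^{p-1}$, so that $\deg\N=4p-4$. Duality gives a non-zero map $\tau\colon\F\to\N$. Put
$\phi(u_1,u_2,u_3):=\tau(u_1u_2u_3)$, and extend $\phi$ by zero to $\E:=\F\oplus\B$, where $\B$ is a line
bundle of degree $2p-3$.

A weighted filtration $y$ of $\E$ induces weights $z_1\ge\dots\ge z_p$, with sum $\sigma$, on the generic
fibre of $\F=\E/\B$, and the weight $-\sigma$ on $\B$. The semistability of $\F$ gives $L(y)\ge-\sigma$. The
generic fibre of $\F$ is a field, so the form $\phi(u,\cdot,\cdot)$ on it is non-degenerate for $u\ne0$.
Hence
\[
\mu_\phi(y)\ge z_1+\max_i(z_i+z_{p+1-i})\ge3\sigma/p .
\]
Thus $(\E,\phi)$ is semistable for $\delta=p/3$. The two split filtrations exclude all other parameters. So
there is a positive critical value, although $\deg\N-3\mu(\E)=2-2p+3/(p+1)<0$.
\end{Ex}

\begin{Ex}\label{ex:pure}
Let $X=\PP^1_k$, $a=1$, $b=2$, and let $\N$ be the structure sheaf of a point. A basis of the dual of the
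fibre of $\E=\OO(l)\oplus\OO(-l)$, $l>0$, at that point defines $\phi$. For $y=(1,-1)$, every line subbundle
gives $\mu_\phi(y)=1$. So $(\E,\phi)$ is $\delta$-semistable if and only if $\delta\ge2l$. As $P(\E)$ does not
depend on $l$, there are infinitely many critical values.
\end{Ex}

\section{The Proof of the Complement}

For $a=1$ and a set $S$ of $j$ weights, $\dist(S)^2=1/j-1/r$. If a tuple $w$ of linear forms spans a space
of dimension $j$, then $\Omega(w,f)$ has at least $j$ elements, with equality for a suitable $f$. This gives
Part i). From now on, $a\ge2$. We put $q:=a-1$ and write $\sigma(c)$ for the sum of the entries of
$c\in\R^r$.

\subsection{Upper Bounds}

Let $\beta\ne0$ be the point of $\conv(S)$ nearest to the origin. Let $R$ be the set of the $m_I$ with
$\omega_I\in S$ and $\beta_I=\|\beta\|^2$. Then $\beta+\frac ar\one\in\conv(R)$. The vector
$\beta-a^{-1}\|\beta\|^2\one$ lies in $R^\perp$ and has non-zero sum. A subspace of $\R^r$ is spanned by its
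non-zero vectors of inclusion-minimal support. So $R^\perp$ contains a primitive integral vector $c$ of
minimal support with $\sigma(c)\ne0$. We have $\langle c,\beta\rangle=-a\sigma(c)/r$. The Cauchy--Schwarz
inequality for $\beta$ and the projection of $c$ to $\one^\perp$ gives
\begin{equation}\label{eq:CS}
\|\beta\|^{-2}\le\frac{r^2}{a^2}\Bigl(\frac{\|c\|^2}{\sigma(c)^2}-\frac1r\Bigr).
\end{equation}
Let $n\le r$ be the size of the support of $c$, and discard the other coordinates. By minimality, we may
choose $n-1$ linearly independent truncated vectors from $R$ whose common orthogonal complement is $\R c$.
We call them \emph{rows}. Their entries are non-negative integers with sum at most $a$. Each row has at
least two non-zero entries, because no remaining entry of $c$ vanishes.

For $a=2$, the rows are of the form $e_i+e_j$ and define a connected graph. So the entries of $c$ are $\pm1$,
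$\|c\|^2=n$, and $\sigma(c)\equiv n$ modulo $2$. Hence $\|c\|^2/\sigma(c)^2\le r'$, and \eqref{eq:CS} gives
$\Gamma(2,r)\le r(rr'-1)/4$.

For $a\ge3$, we use the next lemma. Freitas, Friedland, and Porta \cite{FFP} proved the related bound
$q^{n-1}$ for the ratios of the entries of a solution of such a system.

\begin{Lem}
For $q\ge2$, one has $\|c\|^2\le q^{2n}/(q^2-1)$.
\end{Lem}

\begin{proof}
View the rows of the form $qe_i+e_j$ as the edges of a graph on the $n$ coordinates. A cycle of length
$l\ge2$ would give $l$ independent rows supported on $l$ coordinates, and $c$ would vanish there. So the graph
is a forest. If it has $t$ components, then it has $n-t$ edges, and $t-1$ rows remain.

On a component $T$ with $n_T$ edges, $c$ is proportional to a vector $v_T$ with entries $\pm q^h$, where the
exponents $h$ fill an interval of integers starting at $0$. Put $u_T:=q^{-n_T}v_T$. The $j$th smallest
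exponent is at most $j-1$. So the absolute values of the entries of $u_T$, in decreasing order, are at most
$1,q^{-1},q^{-2},\dots$. In particular, $\|u_T\|^2\le q^2/(q^2-1)$.

Form the $(t-1)\times t$-matrix $B=(\langle m,u_T\rangle)$, where $m$ runs through the remaining rows. Its
kernel corresponds to $\R c$, so it has rank $t-1$. Let $B_T$ be its signed maximal minors. The vector
\[
c':=q^{n-t}\sum_TB_Tu_T
\]
is a non-zero multiple of $c$. It is integral, being the analogous combination of the $v_T$ with the minors
of the integral matrix $(\langle m,v_T\rangle)$. As $c$ is primitive, the Cauchy--Binet formula yields
\[
\|c\|^2\le\|c'\|^2\le q^{2(n-t)}\,\frac{q^2}{q^2-1}\,\det(BB^{\rm T}).
\]
By Hadamard's inequality, it suffices to show that each row of $B$ has norm at most $q$.

A remaining row $m$ has all entries at most $q-1$. It meets at least two components, since otherwise $c$ would
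vanish on a component. So its entries on any one component add up to at most $q$. Therefore,
\[
|\langle m,u_T\rangle|\le q-1+\frac1q,\qquad\sum_T|\langle m,u_T\rangle|\le q+1 .
\]
For $q\ge3$, the sum of the squares is thus at most $(q-1+1/q)^2+(2-1/q)^2\le q^2$. For $q=2$, the row $m$ has
at most three non-zero entries, all equal to $1$. The sum of the squares is then at most
$\max\{3,(3/2)^2+1\}<4$.
\end{proof}

Since $|\sigma(c)|\ge1$ and $(q+1)^2(q^2-1)\ge q^4$, the lemma and \eqref{eq:CS} give
$\Gamma(a,r)\le r^2q^{2r-4}$.

\subsection{Lower Bounds}

The following lemma is a form of the method of free sets of weights, as used in \cite{FR}.

\begin{Lem}\label{lem:free}
Let $\mathcal I\subset\{1,\dots,r\}^a$ be a set of tuples, any two of which differ in at least two positions.
Assume that there is a $c\in\R^r$ with $\sigma(c)\ne0$ and $c_I=0$ for all $I\in\mathcal I$. Let
$u=\sum_{I\in\mathcal I}t_Im_I\ne0$ with $t_I\ge0$, and let $u^0$ be the projection of $u$ to $\one^\perp$.
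Then, for every $b$,
\[
\Gamma(a,b,r)\ge\frac{\sigma(u)^2}{a^2\|u^0\|^2}.
\]
\end{Lem}

\begin{proof}
We may assume $b=1$ and $\sum t_I=1$, so that $\sigma(u)=a$. Let $w(e_I):=\sqrt{t_I}$ for $I\in\mathcal I$, and
$w(e_I):=0$ otherwise. The function $\langle c,\cdot\rangle$ is a non-zero constant on $\Omega(w,e)$, so
$\iota(w)>0$. We have to show $\iota(w)\le\|u^0\|$.

Every weighted flag is given by an orthonormal basis $f$ and a vector $y\perp\one$. Let $H$ be the Hermitian
matrix with $Hf_i=y_if_i$, and put $(Hw)(v_1,\dots,v_a):=\sum_jw(v_1,\dots,Hv_j,\dots,v_a)$. We compute the
Hermitian product of $Hw$ and $w$ in the bases $f$ and $e$. In the latter, the off-diagonal entries of $H$ do
not contribute, by the assumption on $\mathcal I$. Hence
\[
\mu(f,y;w)\ge\sum_I|w(f_I)|^2y_I=\langle Hw,w\rangle=\sum_iH_{ii}u^0_i\ge-\|y\|\,\|u^0\| .\qedhere
\]
\end{proof}

Let $a=2$. Take the tuples $(i,i+1)$, $1\le i<r'$, with coefficient $1-i/r'$ for odd $i$ and $i/r'$ for even
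$i$. If $r$ is even, add $(r,r)$ with coefficient $1/2$. Put $c_i:=(-1)^{i-1}$ for $i\le r'$, and $c_r:=0$ if
$r$ is even. Then $\sigma(c)=1$ and $u=\one-c/r'$. The lemma gives $\Gamma(2,b,r)\ge r(rr'-1)/4$, which
proves Part ii).

Finally, let $a\ge3$ and $l:=r-5\ge1$. Denote the standard basis of $\R^r$ by
$e_1,\dots,e_l,g_1,g_2,g_3,z_1,z_2$. Let $z'$ be $0$, $z_1$, or $z_1+z_2$ according to whether $a$ is congruent
to $0$, $1$, or $2$ modulo $3$. Let $z''$ be $0$ for even $a$ and $z_1$ for odd $a$. We use the following
vectors $m_I$ and coefficients $t_I$, with one tuple $I$ chosen for each vector:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l}
m_I&t_I\\\hline
qe_i+e_{i+1}\quad(1\le i<l)&\bigl(1-(-1/q)^i\bigr)/a\\
\lfloor a/3\rfloor(e_l+g_1+g_2)+z'&q/(a\lfloor a/3\rfloor)\\
g_1+qg_3&1/a\\
\lfloor a/2\rfloor(g_2+g_3)+z''&1/(a\lfloor a/2\rfloor)
\end{array}
\]
In the resulting sum, $z_1$ and $z_2$ have coefficients at most $q/a+1/a=1$. We add the vectors $az_1$ and $az_2$
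with the non-negative coefficients which raise these to $1$. Adding up, we get
\[
u=\one-\eps e_l,\qquad\eps:=\frac1a\Bigl(-\frac1q\Bigr)^{l-1}.
\]
All the vectors used are orthogonal to
\[
c:=a\sum_{i=1}^l(-q)^{i-l}e_i-qg_1-g_2+g_3 .
\]
So $\langle c,u\rangle=0$, that is, $\sigma(c)=a\eps\ne0$. As $a$ and $q$ are coprime, the entries of $c$ are
distinct, except for those at $z_1$ and $z_2$. If two of our tuples differed in exactly one position, their
vectors would therefore differ by $\pm(z_1-z_2)$. This does not occur. Since $|\eps|\le1/3$, Lemma
\ref{lem:free} gives
\[
\Gamma(a,b,r)\ge\frac{(r-\eps)^2}{1-1/r}\,q^{2l-2}\ge r^2q^{2r-12}.
\]
This proves Part iii).\qed

\end{document}
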